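\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dm}{\mathbin{\dot{-}}}
\newcommand{\EL}{\operatorname{EL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\bM}{\mathbf M}
\newcommand{\bA}{\mathbf A}
\newcommand{\be}{\mathbf e}
\newcommand{\mean}{\mathsf M}
\newcommand{\E}{\mathsf E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{The generic II$_1$ factor does not come from a group}
\author{Claude}
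\date{Autonomous unpublished manuscript}

\begin{abstract}
Goldbring asked whether being a group von Neumann algebra is an enforceable property of II$_1$ factors. We show that its negation is enforceable. In fact, the generic separable tracial von Neumann algebra is not bi-embeddable with any twisted group von Neumann algebra. We prove that the opposite assumption yields weakly stable conditions, and that one such condition would compute a set separating two computably inseparable sets.
\end{abstract}

\maketitle

\section{Introduction}

The theorem $\operatorname{MIP}^*=\operatorname{RE}$ \cite{MIP} refuted the \textbf{Connes Embedding Problem} (CEP), and with it a simple picture of the typical II$_1$ factor. The picture is described by a game. Two players take turns imposing finitely many open, jointly satisfiable requirements on the moments of a sequence of contractions. At the end of the play these contractions generate a tracial von Neumann algebra. A property is \textbf{enforceable} if the second player can guarantee that this algebra has it. Goldbring \cite{Genf} showed that CEP is equivalent to the enforceability of being the hyperfinite II$_1$ factor $\cR$.

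Since $\cR$ is a group von Neumann algebra, part of this picture might have survived. Goldbring accordingly posed the following variant of CEP \cite[Question 3.19]{Gsur}: is it enforceable to be isomorphic to a group von Neumann algebra? Particular II$_1$ factors that do not come from groups have been known since Connes \cite{C75}. Ioana \cite{Io} found factors that are not even twisted group algebras, and Fern\'andez Quero, Ioana and Tan \cite{FIT} recently found factors with no crossed product decomposition by an infinite group. These constructions do not decide the question. Indeed, if the players are restricted to Connes embeddable algebras, then $\cR$ is enforceable \cite{Genf} and the answer is positive.

In this paper we give a negative answer. Call two tracial von Neumann algebras \textbf{bi-embeddable} if each embeds into the other. We show that it is enforceable not to be bi-embeddable with any twisted group von Neumann algebra (Theorem \ref{main}). This also excludes amplifications, finite index subfactors and finite index extensions of twisted group factors.

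Our strategy comes from Fox, Goldbring and Hart \cite{FGH}. They observed that a stability property can turn a one-sided effective approximation into an algorithm, so that an approximation conjecture may be attacked through its computability-theoretic consequences. The proof has two halves.

The first half produces stability. The moments of the canonical unitaries in a twisted group algebra have modulus $0$ or $1$, and we show that this is nearly incompatible with forming convex combinations. Consequently, if twisted group algebras were not rare, some positions of the game would be \textbf{weakly stable}: they would determine a given tuple up to a small perturbation (Theorem \ref{stable}).

The second half produces an algorithm. The stability just described has a fixed accuracy and no computable modulus. We therefore need a single finite test whose approximate solutions answer infinitely many questions, with an accuracy that does not depend on the question. We obtain one from the almost representations of a Kazhdan group of matrices over a finitely presented ring (Theorem \ref{cert}). A weakly stable position passing this test computes a set separating two computably inseparable sets (Theorem \ref{compute}). The proof does not use $\operatorname{MIP}^*=\operatorname{RE}$.

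Several other ideas are borrowed. Arulseelan and Manzoor \cite{AM} used Lin's theorem $\operatorname{MIP}^{co}=\operatorname{coRE}$ to show that no locally universal tracial von Neumann algebra has a computable presentation; their sentences vary with the machine, whereas we need a fixed test. The use of inseparable sets follows Miller \cite{Mi}, and similar arguments for generic groups appear in \cite{GKL}. Proposition \ref{trim} is a substitute, valid in all tracial von Neumann algebras, for Kun's expander decomposition \cite{Kun} and its matricial counterpart due to Alekseev, Liu and Thom \cite{ALT}. Extracting discrete structure from almost centralizers of Kazhdan groups goes back to Kun and Thom \cite{KT}. We also use the definability of such commutants \cite{Gsg}, the majority argument from linearity testing \cite{BLR}, and the triple comultiplication of a twisted group algebra \cite{Io}. Our induction alternates an extension step with error reduction, as does the compression procedure of \cite{MIP}.

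We close the introduction with our conventions. Every von Neumann algebra comes with a faithful normal tracial state $\tau$, embeddings preserve the unit and the trace, and corners carry the normalized trace. We write $\norm{\cdot}$ for the $2$-norm and $\norm{\cdot}_\infty$ for the operator norm. The norm of a tuple is the maximum of the norms of its entries. We fix a nonprincipal ultrafilter $\cU$ on $\mathbb N$. Limits in the index $i$ are taken along $\cU$, and ``for most $i$'' means for all $i$ in some member of $\cU$.

\section{Weakly stable conditions}

Let $\mathcal A$ be the universal unital $\mathrm C^*$-algebra generated by contractions $c_1,c_2,\dots$, and let $\mathfrak L$ be its compact metrizable space of tracial states. Each $\mu\in\mathfrak L$ gives a tracial von Neumann algebra $M_\mu$ by the GNS construction. We write $a^\mu$ for the image in $M_\mu$ of a tuple $a$ from $\mathcal A$.

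A \textbf{condition} is a nonempty subset of $\mathfrak L$ defined by finitely many inequalities $|\re\mu(p)-a|<r$, where $p$ is a $*$-polynomial over $\mathbb Q(i)$ and $a,r\in\mathbb Q$. Conditions are convex and form a base for the topology. In the game of \cite{Genf} the players choose a decreasing sequence of basic open sets. The second player can shrink them to a point while entering countably many given dense open sets. Hence a property of $M_\mu$ that holds for comeager many $\mu$ is enforceable.

The \textbf{law} of a finite tuple is its family of $*$-moments. Following Biane and Voiculescu \cite{BV}, the distance $d(\lambda,\nu)$ between two laws of $m$-tuples is the infimum of $\norm{a-b}$, where $a$ and $b$ are tuples with these laws in a common tracial von Neumann algebra. We also write $d(a,b)$ for the distance between the laws of $a$ and $b$. Amalgamated free products show that $d$ satisfies the triangle inequality. They also show that, if $a\in M^m$, $b\in N^m$ and $d(a,b)<\epsilon$, then $M$ and $N$ embed into a common algebra in which $\norm{a-b}<\epsilon$. Ultraproducts show that $d$ is weak$^*$ lower semicontinuous on uniformly bounded sets of laws.

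If $a,b$ have laws $\lambda,\nu$, let $\lambda\nu$ be the law of $(a_j\otimes b_j)_j$, and let $\bar\lambda$ be the law of $(a_j^*)_j$ in the opposite algebra. On $*$-monomials these operations are pointwise multiplication and complex conjugation. For laws of contractions and probability vectors $t,t'$, tensor products and direct sums of couplings give
\begin{gather*}
d(\lambda\lambda',\nu\nu')\le d(\lambda,\nu)+d(\lambda',\nu'),\qquad d(\bar\lambda,\bar\nu)=d(\lambda,\nu),\\
d\Big(\sum t_j\lambda_j,\sum t_j\nu_j\Big)\le\max_j d(\lambda_j,\nu_j),\\
d\Big(\sum t_j\lambda_j,\sum t'_j\lambda_j\Big)^2\le2\sum|t_j-t_j'|.
\end{gather*}

\begin{defn}
A law of a tuple of unitaries is \textbf{group-like} if its value on every $*$-monomial has modulus $0$ or $1$.
\end{defn}

The group-like laws of $m$-tuples form a compact set. Any tuple of canonical unitaries in a twisted group algebra $L_\kappa(\Lambda)$ has a group-like law. If $\nu$ is group-like, then $\nu^{k+1}\bar\nu^{k}=\nu$ for all $k$.

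\begin{lem}\label{convex}
For every $\epsilon>0$ there is $\epsilon'>0$ with the following property. If $\mathcal C$ is a convex set of laws of $m$-tuples of contractions, each within $\epsilon'$ of a group-like law, then $\mathcal C$ has diameter at most $\epsilon$.
\end{lem}

\begin{proof}
Take $\lambda_0,\lambda_1\in\mathcal C$ and group-like laws $\nu_0,\nu_1$ within $\epsilon'$ of them. For $s\in[0,1]$, put $\lambda_s=(1-s)\lambda_0+s\lambda_1$ and $\nu_s=(1-s)\nu_0+s\nu_1$. Fix $t\in(0,1/2)$ with $4\sqrt t<\epsilon/2$. Then
\[
d(\lambda_0,\lambda_t)+d(\lambda_{1-t},\lambda_1)<\epsilon/2.
\]
Since $\lambda_s\in\mathcal C$ is within $\epsilon'$ of a group-like law, $d(\lambda_s,\lambda_s^{k+1}\bar\lambda_s^k)\le(2k+2)\epsilon'$. Since also $d(\lambda_s,\nu_s)\le\epsilon'$, we get
\begin{equation}\label{power}
d(\lambda_s,\nu_s^{k+1}\bar\nu_s^k)\le(4k+3)\epsilon'.
\end{equation}

Let $a$ and $b$ be independent binomial random variables with parameters $(k+1,s)$ and $(k,s)$. Then $\nu_s^{k+1}\bar\nu_s^k$ is the expectation of
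\[
\nu_0^{k+1-a}\,\bar\nu_0^{\,k-b}\,\nu_1^{a}\,\bar\nu_1^{\,b}.
\]
When $1\le a\le k$, this law depends only on $a-b$. Indeed, it vanishes on a monomial if $\nu_0$ or $\nu_1$ does, and otherwise its value is that of $\nu_0^{1-(a-b)}\nu_1^{a-b}$. For $s\in\{t,1-t\}$, the event $1\le a\le k$ has probability tending to $1$ as $k\to\infty$.

The variable $a-b$ is distributed as $Y+\zeta$, where $\zeta\in\{0,1\}$ is independent of $Y$, and $Y$ is a sum of $k$ independent steps, each equal to $1$ or $-1$ with probability $s(1-s)$ and to $0$ otherwise. The distribution of $Y$ is the same for $s=t$ and $s=1-t$. By the local limit theorem, its total variation distance from that of $Y+1$ tends to $0$. So for a large $k$, depending only on $\epsilon$, the laws $\nu_s^{k+1}\bar\nu_s^k$ for $s=t$ and $s=1-t$ are within $\epsilon/4$ of each other. By \eqref{power}, it suffices to take $\epsilon'=\epsilon/(8(4k+3))$.
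\end{proof}

\begin{defn}
Let $x$ be a finite tuple of the generators $c_j$. A condition $U$ is \textbf{$\epsilon$-weakly stable at $x$} if $d(x^\mu,x^{\mu'})\le\epsilon$ for all $\mu,\mu'\in U$.
\end{defn}

Let $\mathfrak G$ be the set of $\mu\in\mathfrak L$ such that $M_\mu$ is bi-embeddable with a twisted group von Neumann algebra.

\begin{thm}\label{stable}
Suppose that $\mathfrak G$ is not meager. Let $O$ be a nonempty weak$^*$ open set of laws of $n$-tuples of contractions, and let $\epsilon>0$. Then there are an $n$-tuple $x$ of generators and a condition $U$ that is $\epsilon$-weakly stable at $x$, such that the law of $x^\mu$ lies in $O$ for all $\mu\in U$.
\end{thm}

\begin{proof}
For an $n$-tuple $x$ of generators, let $O_x$ be the open set of $\mu$ for which $x^\mu$ has law in $O$. A condition mentions only finitely many generators, so tensor products show that $\bigcup_xO_x$ is dense. Hence $\mathfrak G\cap O_x$ is not meager for some $x$, which we fix.

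Let $q$ be an $n$-tuple of $*$-polynomials over $\mathbb Q(i)$ in $m$ variables. Choose a $2$-norm Lipschitz constant $L_q\ge1$ for $q$ on tuples of contractions, and let $\epsilon_q$ be given by Lemma \ref{convex} for $\epsilon/(2L_q)$. For an $m$-tuple $p$ from a fixed countable dense subset of the unit ball of $\mathcal A$, let $X_{q,p}$ be the set of $\mu$ such that
\begin{itemize}
\item $d(x^\mu,q(p^\mu))\le\epsilon/4$, and
\item the law of $p^\mu$ is within $\epsilon_q$ of a group-like law.
\end{itemize}
By compactness and lower semicontinuity, $X_{q,p}$ is closed.

These countably many sets cover $\mathfrak G$. Indeed, suppose that $M_\mu$ embeds into $L_\kappa(\Lambda)$ and that $L_\kappa(\Lambda)\subseteq M_\mu$. The image of $x^\mu$ in $L_\kappa(\Lambda)$ is within $\epsilon/8$ of $q(v)$, for some $q$ and some tuple $v$ of canonical unitaries. By the Kaplansky density theorem, we can choose $p$ with $\norm{p^\mu-v}<\min(\epsilon_q,\epsilon/(8L_q))$. Then $\mu\in X_{q,p}$.

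It follows that some $X_{q,p}\cap O_x$ contains a condition $U$. The laws of $p^\mu$ for $\mu\in U$ form a convex set, which has diameter at most $\epsilon/(2L_q)$ by Lemma \ref{convex}. Thus $d(x^\mu,x^{\mu'})\le\epsilon/4+\epsilon/2+\epsilon/4$ for $\mu,\mu'\in U$.
\end{proof}

\section{Corners of almost representations}

In this section $G$ is a group with property (T) and $S$ is a finite generating set. Let $\omega_1,\omega_2,\dots$ list the words in $S^{\pm1}$ that are trivial in $G$.

\begin{defn}
A \textbf{$\delta$-representation} of $G$ in $M$ is a tuple of contractions $x=(x_s)_{s\in S}$ such that $\norm{x_s^*x_s-1}<\delta$ for all $s$ and $\norm{\omega_j(x)-1}<\delta$ for all $j\le1/\delta$. Here $s^{-1}$ is read as $x_s^*$.
\end{defn}

We will need to pass to smaller and smaller corners of a $\delta$-representation without accumulating errors. Fix algebras $M_i$ and tuples of unitaries $x_i$ in $M_i$ with $\lim_i\norm{\omega_j(x_i)-1}=0$ for every $j$. We often omit the index $i$. For $\xi\in L^2(M)$, put
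\[
\xi^s=x_s\xi x_s^*,\qquad
\Delta\xi=\sum_{s\in S^{\pm1}}(\xi-\xi^s),\qquad
\norm{\partial\xi}^2=\sum_{s\in S}\norm{\xi-\xi^s}^2=\langle\Delta\xi,\xi\rangle .
\]
By property (T), there is $K$ such that every vector $\xi$ in a unitary representation of $G$ is within $K\norm{\partial\xi}$ of its projection onto the invariant vectors.

\begin{prop}\label{trim}
There are projections $q_i\in M_i$ and numbers $\alpha_i\to0$ such that:
\begin{enumerate}
\item $\tau(q_i)\to1$, and $\norm{(\omega_j(x_i)-1)q_i}_\infty\to0$ for every $j$;
\item for every projection $e\le q_i$ there is a projection $p\le q_i$ with
\[
\norm{\partial p}\le\alpha_i\norm e,\qquad \norm{p-e}\le13K\norm{\partial e}+\alpha_i\norm e .
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: parameters.} Choose integers $m_i\to\infty$ so slowly that
\[
V_i=m_i\sum_{j\le m_i}|\omega_j(x_i)-1|^2
\]
satisfies $\norm{V_i}\to0$. Call a projection $g\in M_i$ \emph{clean} if $\norm{(\omega_j(x_i)-1)g}_\infty^2\le4/m_i$ for all $j\le m_i$.

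Suppose that $g_i$ is clean and $\xi_i\in g_iL^2(M_i)g_i$ is a unit vector. In the Hilbert space ultraproduct, $(\xi_i)$ is fixed by conjugation by every $\omega_j$, so it generates a representation of $G$. By property (T), there are therefore $\beta_i\to0$ such that, for every clean $g$ and every $\xi\in gL^2(M_i)g$, some $\zeta\in L^2(M_i)$ satisfies
\begin{equation}\label{beta}
\norm{\partial\zeta}\le\beta_i\norm\xi,\qquad\norm{\zeta-\xi}\le K\norm{\partial\xi}+\beta_i\norm\xi .
\end{equation}
Choose $\lambda_i>0$ with $\lambda_i\to0$, $\beta_i/\lambda_i\to0$ and $\norm{V_i}^2/\lambda_i\to0$.

\emph{Step 2: a variational problem.} Let $\varphi(t)=(1-t)(1+3t)$. On the complete metric space $\{F\in L^1(M):F\ge V\}$, consider the lower semicontinuous function
\[
J(F)=\norm{\partial F}^2+\lambda\,\tau\big(\varphi((1+F)^{-1})\big)\in[0,\infty].
\]
Ekeland's principle \cite{Ek} gives $F$ with $J(F)\le J(V)$ such that $J(F')\ge J(F)-\lambda^2\norm{F'-F}_1$ for all $F'$ in this space. Put
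\[
k=(1+F)^{-1},\qquad g=1_{[1/5,1]}(k),\qquad q=1_{[1/4,1]}(k).
\]
As $gVg\le gFg\le4$, the projection $g$ is clean. Also $\tau(1-k)\le\tau(\varphi(k))\le J(V)/\lambda\to0$. This proves (1).

For $a\in M_+$, differentiate $J(F+ta)$ at $t=0$. Since $a$ is arbitrary, we obtain
\[
2\Delta F+\lambda(6k-2)k^2+\lambda^2\ge0 .
\]
In the algebra of affiliated operators we have the identity
\[
k(F-F^s)k=(k^s-k)-(k-k^s)(1+F^s)(k-k^s).
\]
Multiplying the inequality by $k$ on both sides, and putting $w(t)=(3t-1)t^4$, we find
\[
\Delta k+\sum_{s\in S^{\pm1}}(k-k^s)^2\le\lambda w(k)+\lambda^2 .
\]
For $\xi\in L^2(M)$ we have $|\tau(\xi^*(\Delta k)\xi)|\le\norm{\Delta(\xi\xi^*)}_1\le4|S|\norm\xi\norm{\partial\xi}$. Hence
\begin{equation}\label{sub}
\sum_{s\in S^{\pm1}}\norm{(k-k^s)\xi}^2\le\lambda\langle w(k)\xi,\xi\rangle+\lambda^2\norm\xi^2+4|S|\norm\xi\norm{\partial\xi}.
\end{equation}

\emph{Step 3: invariant vectors.} Take any nonzero projections $e_i\le q_i$. Let $\mathcal H$ be the ultraproduct of the Hilbert spaces $L^2(M_i)$, with norms divided by $\norm{e_i}$. Bounded sequences of operators act on $\mathcal H$ on the left and on the right, and the free group on $S$ acts by conjugation. Let $\xi$ be the projection of $e=(e_i)$ onto the invariant vectors. Since $e$ generates a representation of $G$, we have $\norm{\xi-e}\le K\norm{\partial e}$. We claim that $\xi=q\xi q$.

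By \eqref{sub}, left multiplication by $k$ preserves the invariant vectors. Being self-adjoint, it commutes with the projection onto them. The same holds on the right, by taking adjoints, and for continuous functions of $k$. Choose a continuous $f_1$ equal to $0$ on $[0,0.24]$ and to $1$ on $[0.25,1]$. Then $e=f_1(k)e=ef_1(k)$, so $\xi=f_1(k)\xi=\xi f_1(k)$.

Choose a continuous $f$, supported in $[0.2,0.3]$ and equal to $1$ on $[0.24,0.25]$. The vector $\eta=f(k)\xi=f(k)\xi f_1(k)$ is invariant and has representatives in $g_iL^2(M_i)g_i$. By \eqref{beta}, it also has representatives $\zeta_i$ with $\norm{\partial\zeta_i}=O(\beta_i\norm{e_i})$. Apply \eqref{sub} to $\zeta_i$, divide by $\lambda_i\norm{e_i}^2$, and take the limit. We get $\langle w(k)\eta,\eta\rangle\ge0$. But $w$ is strictly negative on $[0.2,0.3]$, so $\eta=0$. Thus
\[
(1-q)\xi=(1-q)f_1(k)\xi=(1-q)f_1(k)f(k)\xi=0 .
\]
Since $\xi=\xi^*$, the claim follows.

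\emph{Step 4: rounding.} Let $\Phi=1-\Delta/(4|S|)$ and $h_i=q_i\Phi^l(e_i)q_i$, so that $0\le h_i\le q_i$. As $l\to\infty$, the vector $h\in\mathcal H$ converges to $q\xi q=\xi$. In particular, $\norm{\partial h}\to0$. Connes' inequality \cite[Lemma 1.2.6]{C76} states that, for positive $a,b\in L^2(M)$,
\[
\int_0^\infty\norm{1_{(t,\infty)}(a^2)-1_{(t,\infty)}(b^2)}^2\,dt\le\norm{a-b}\,\norm{a+b}.
\]
So for some $t\in[1/4,1/2]$, the projection $p_i=1_{(t,\infty)}(h_i^2)\le q_i$ satisfies $\norm{\partial p_i}^2\le8|S|\norm{h_i}\norm{\partial h_i}$. Moreover, $\norm{p_i-h_i}\le4\norm{h_i-h_i^2}\le12\norm{h_i-e_i}$. Taking $l$ large, we see that, for any fixed $\alpha>0$, the inequalities in (2) hold for $e_i$, with $\alpha$ in place of $\alpha_i$, for most $i$. The sequence $(e_i)$ was arbitrary, so (2) follows.
\end{proof}

Increase $\alpha_i$, keeping $\alpha_i\to0$, so that for most $i$ the projection $q_i$ belongs to
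\[
\cK_i=\{p\le q_i:\ p\text{ is a nonzero projection and }\norm{\partial p}\le2\alpha_i\norm p\}.
\]
A \textbf{model} is a tracial ultraproduct $\bM=\prod_\cU p_iM_ip_i$ with $p_i\in\cK_i$. By Proposition \ref{trim}(1), the tuple $(p_ix_ip_i)$ defines a homomorphism $\pi$ from $G$ to the unitary group of $\bM$. Taking $p_i=q_i$ shows that $\prod_\cU M_i$ is a model.

\begin{cor}\label{corner}
If $\bM$ is a model and $P\in\bM$ is a nonzero projection commuting with $\pi(G)$, then $P\bM P$, with the representation $P\pi$, is isomorphic to a model. The isomorphism and its inverse are given by coordinatewise compressions.
\end{cor}

\begin{proof}
Lift $P$ to projections $e_i\le p_i$. Then $\norm{\partial e_i}/\norm{e_i}\to0$. Proposition \ref{trim}(2) gives $p_i'$ with $\norm{p_i'-e_i}/\norm{e_i}\to0$ and $p_i'\in\cK_i$ for most $i$. The maps $y\mapsto p_i'yp_i'$ and $y\mapsto e_iye_i$ induce mutually inverse isomorphisms with the required properties.
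\end{proof}

\section{Certificates}

We now choose the group. Fix disjoint, computably inseparable c.e.\ sets $X_0,X_1\subseteq\mathbb N$.

\begin{lem}\label{ring}
There are a nonzero finitely presented unital $\mathbb F_2$-algebra $R$ and a computable sequence $(r_\ell)$ of polynomials in its generators such that $r_\ell=0$ in $R$ for $\ell\in X_0$, and $r_\ell=1$ in $R$ for $\ell\in X_1$.
\end{lem}

\begin{proof}
Consider the abelian group generated by involutions $y,y_0,y_1,\dots$, subject to $y_\ell=1$ for $\ell\in X_0$ and $y_\ell=y$ for $\ell\in X_1$. In this group $y\ne1$. By the Higman--Neumann--Neumann construction and Higman's theorem \cite{Hi}, it embeds into a finitely presented group $\Lambda$ in such a way that a word for $y_\ell$ can be computed from $\ell$. Adjoin to $\mathbb F_2[\Lambda]$ two noncommuting generators $a,b$ and the relation $a(y+1)b=1$. Let $R$ be the result, and put $r_\ell=a(y_\ell+1)b$. On the countable-dimensional space $\bigoplus_{\mathbb N}\mathbb F_2[\Lambda]$ the operator $y+1$ has infinite rank, so the new relation can be realized by linear maps. Hence $R\ne0$.
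\end{proof}

Write $R=\mathbb F_2\langle T\rangle/(\rho_1,\dots,\rho_k)$, where $T$ is finite and each $\rho_j$ has positive degree. We denote elementary matrices by $e_{ij}(r)$, and we use the following results.

\begin{fact}\label{T}
Let $R$ be a finitely generated unital ring. Then $\EL_n(R)$ has property (T) for $n\ge3$ \cite{EJ}, and the pair $(R^2\rtimes\EL_2(R),R^2)$ has relative property (T) \cite{Ka}.
\end{fact}

Let $G$ be the group of block matrices
\[
\begin{pmatrix}h&X&w\\0&g&Y\\0&0&1\end{pmatrix},\qquad h\in\EL_4(R),\quad g\in\EL_3(R),
\]
where $X,Y,w$ are arbitrary. Let $\Gamma$ be the normal subgroup given by $h=1$, and let $H=\EL_4(R)$, so that $G=\Gamma\rtimes H$. The entries $w$ form a subgroup $W=R^4$, which is central in $\Gamma$ and on which $H$ acts in the usual way. Let $\be_1,\dots,\be_4$ be its standard basis. Put $H_1=\langle e_{ij}(r):j\ne1\rangle\cong R^3\rtimes\EL_3(R)$, a subgroup of $H$ fixing $\be_1$.

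The groups $H$, $H_1$, $\Gamma$ and $G$ all have property (T). For $\Gamma$, Fact \ref{T}, applied to $R$ and its opposite ring, shows that each root subgroup in the blocks $X$ and $Y$ has relative property (T) in $\Gamma$. Since $e_{i8}(r)=[e_{i5}(r),e_{58}(1)]$, the group $\Gamma$ is a bounded product of these subgroups and $\EL_3(R)$. The argument for $H_1$ is the same, and property (T) is closed under extensions.

In characteristic $2$, permutation matrices are products of elementary matrices. Let $\sigma\in H$ be the transposition $(1\,2)$. Fix a finite generating set $S$ of $G$ that contains generating sets $S_\Gamma$ of $\Gamma$ and $S_1$ of $H_1$, as well as $\sigma$, $e_{21}(1)$, $\be_1$, and $e_{12}(t)$ for $t\in T$. Implied constants below depend only on these choices.

\subsection*{Multipliers}
Suppose that $\pi$ is a homomorphism from $G$ to the unitary group of $M$, so that $G$ acts on $M$ by conjugation. Let $B$ be the center of $\pi(\Gamma)'\cap M$. It is $G$-invariant and contains $\pi(W)$. Let $\E$ be the conditional expectation from $B$ onto $B^H$, and note that $B^H$ commutes with $\pi(G)$. Let $\Sym(B)$ be the group of self-adjoint unitaries of $B$. For $u\in\Sym(B)$, put $u^-=(1-u)/2$. This is a projection, and $(uu')^-\le u^-+(u')^-$.

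\begin{defn}
An element $u\in B$ is a \textbf{multiplier} if $u=\chi_u(\be_1)$ for an $H$-equivariant homomorphism $\chi_u:W\to\Sym(B)$. The set of multipliers is denoted by $\cD$.
\end{defn}

Every $w\in W$ is a sum of two vectors that have a coordinate equal to $1$, and such vectors lie in $H\be_1$. So $\chi_u$ is unique. The set $\cD$ is a group containing $\pi(\be_1)$, and it is a left $R$-module under $r\cdot u=\chi_u(\be_1r)$.

An invariant mean on $W$, applied weakly, assigns to each bounded function $f:W\to B$ an element $\mean_wf(w)\in B$. For a homomorphism $\chi:W\to\Sym(B)$, the mean of $\chi$ is the largest projection on which $\chi$ is trivial. Therefore
\begin{equation}\label{support}
\bigvee_w\chi(w)^-=2\,\mean_w\chi(w)^- .
\end{equation}
For $\chi=\chi_u$ this projection is $H$-invariant, and $\E(\chi_u(w)^-)\le2\E(u^-)$ for every $w$. Applying $\E$ to \eqref{support} gives
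\begin{equation}\label{spread}
\chi_u(w)^-\le4\,\E(u^-)\qquad(u\in\cD,\ w\in W).
\end{equation}

We also need a second kind of mean. Suppose that $M$ is an ultraproduct and $\bA=\prod_\cU A_i$ is an ultraproduct of finite abelian groups. A function $f:\bA\to M$ is \textbf{internal} if it is induced by uniformly bounded functions $f_i$ on $A_i$. Its mean $\mean_af(a)$ is the element represented by the averages of the $f_i$. For $y\in M$, a linear inequality satisfied by $\tau(yf(a))$ for all $a\in\bA$ is also satisfied by $\tau(y\,\mean_af(a))$. In particular, the mean of a $B$-valued function lies in $B$. Both kinds of mean are unital, positive, $B$-linear and translation invariant.

\begin{lem}\label{BLR}
Let $f$ be a function from $W$ to $\Sym(B)$, or an internal function from $\bA$ to $\Sym(B)$. Put
\[
\theta(a,b)=(f(a)f(b)f(a+b))^-,\qquad m(a)=\mean_b f(a+b)f(b).
\]
Suppose that $P\in B$ is a projection on which $\mean_b\mean_c\theta(b,c)\le1/20$. Then, in the algebra $PB$, we have $m(a)^2\ge4/5$, the function $g(a)=\operatorname{sgn}m(a)$ is a homomorphism, and
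\[
\mean_b\big(g(a)f(a+b)f(b)\big)^-\le\tfrac1{10},\qquad (g(a)f(a))^-\le2\,\mean_b\theta(a,b).
\]
If $f$ is internal, then so is $g$.
\end{lem}

\begin{proof}
We work in $PB$. We have
\[
m(a)^2=\mean_b\mean_c\,(1-2\theta(a+b,c))(1-2\theta(b,a+c))\ge1-\tfrac4{20}.
\]
So $g(a)$ is a fixed continuous function of $m(a)$, which shows that $g$ is internal when $f$ is. The left side of the first inequality is $(1-|m(a)|)/2\le1/10$. The second holds because $m(a)f(a)=1-2\mean_b\theta(a,b)$. Finally, $g(a)g(a')g(a+a')$ is the product of
\begin{gather*}
g(a)f(a+b)f(b),\qquad g(a')f(a+a'+b)f(a+b),\\ g(a+a')f(a+a'+b)f(b).
\end{gather*}
Averaging over $b$ shows that the projection $(g(a)g(a')g(a+a'))^-$ is at most $3/10$. Hence it is zero.
\end{proof}

Next we test for multipliers by a formula. For any tuple of contractions $x=(x_s)_{s\in S}$, write $s(u)=x_sux_s^*$. Fix an integer $K_0$ such that every vector $\xi$ in a unitary representation of $\Gamma$ is within $\frac{K_0}2\max_{s\in S_\Gamma}\norm{s\xi-\xi}$ of the invariant vectors. For a contraction $u$, let $D(u)$ be the maximum of
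\begin{gather*}
\norm{u-u^*},\quad\norm{u^2-1},\quad\max_{s\in S_\Gamma\cup S_1}\norm{s(u)-u},\quad\norm{e_{21}(1)(u)-u\,\sigma(u)},\\
\sup_{\norm v_\infty\le1}\Big(\norm{uv-vu}-K_0\max_{s\in S_\Gamma}\norm{s(v)-v}\Big).
\end{gather*}
This is a first-order formula, and it is Lipschitz in $(x,u)$.

\begin{lem}\label{definable}
Suppose that $x$ comes from a homomorphism $\pi$. Then $D$ vanishes on $\cD$, and every contraction $u$ is within $O(D(u))$ of $\cD$.
\end{lem}

\begin{proof}
Let $N=\pi(\Gamma)'\cap M$. A multiplier $u$ commutes with $N$, so $\norm{uv-vu}\le2\norm{v-E_N(v)}$. The first assertion follows.

Now let $\eta=D(u)$. The element $u'=E_N(u)$ is within $O(\eta)$ of $u$, and $\norm{vu'v^*-u'}\le\eta$ for all unitaries $v\in N$. Since $E_B(u')$ lies in the closed convex hull of these conjugates, $u$ is within $O(\eta)$ of $B$. After functional calculus we may assume that $u\in\Sym(B)$. We write $\Sym(B)$ additively for the moment. The symbol $\approx$ denotes distance $O(\eta)$, uniformly in all ring elements.

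By property (T), $hu\approx u$ for all $h\in H_1$. Let $u_1=u$, and let $u_i$ be the image of $u$ under the transposition $(1\,i)$. Conjugating by permutation matrices gives
\[
e_{ab}(r)u_i\approx u_i\quad(b\ne i),\qquad e_{ij}(1)u_j\approx u_i+u_j .
\]
Put $f_i^j(r)=e_{ij}(r)u_j+u_j$. For distinct $i,j,l$, apply the identity $e_{ij}(r)e_{jl}(r')=e_{il}(rr')e_{jl}(r')e_{ij}(r)$ to $u_l$. We obtain
\begin{equation}\label{steinberg}
e_{ij}(r)f_j^l(r')\approx f_i^l(rr')+e_{il}(rr')f_j^l(r').
\end{equation}
Taking $r'=1$ gives $f_i^j(r)\approx f_i^l(r)$, so we may drop the superscript. If $b\ne i$, choose $j\notin\{i,a,b\}$. Then $e_{ab}(r')$ commutes with $e_{ij}(r)$ and almost fixes $u_j$, whence $e_{ab}(r')f_i(r)\approx f_i(r)$. Together with \eqref{steinberg}, this yields
\begin{gather*}
f_i(r+r')\approx e_{ij}(r)f_i(r')+f_i(r)\approx f_i(r')+f_i(r),\\
e_{ij}(r)f_j(r')\approx f_i(rr')+f_j(r').
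\end{gather*}
Thus $f(w)=\sum_if_i(w_i)$ satisfies $f(w+w')\approx f(w)+f(w')$, $f(\be_1)\approx u$, and $f(hw)\approx hf(w)$ for every elementary matrix $h$.

By Markov's inequality, Lemma \ref{BLR} applies to $f$ on a projection of trace $1-O(\eta^2)$. Extending trivially, we get a homomorphism $\chi:W\to\Sym(B)$ with $\chi(w)\approx f(w)$ for all $w$. Realize a separable $H$-invariant subalgebra containing $\chi(W)$ as $L^\infty(\Omega)$, with $H$ acting on the standard probability space $\Omega$. Then $\chi$ corresponds to a map $\psi$ from $\Omega$ to the dual group $\widehat W$. For elementary $h$, apply \eqref{support} to the difference of $\chi$ and $h\chi(h^{-1}\,\cdot\,)$. It shows that $\psi(h\omega)=h\psi(\omega)$ outside a set of measure $O(\eta^2)$.

Let $Z\subseteq\Omega\times\widehat W$ be the graph of $\psi$. Give $\bigcup_{h\in H}hZ$ the $H$-invariant measure obtained by integrating counting measure over $\Omega$. By property (T) for $H$, the projection $\xi$ of $1_Z$ onto the invariant vectors satisfies $\norm{\xi-1_Z}=O(\eta)$. As $\xi$ lies in the closed convex hull of the functions $1_{hZ}$, it is nonnegative and has sum at most $1$ on almost every fiber. So $\{\xi>1/2\}$ is the graph of an equivariant map on an invariant subset of $\Omega$. Extend this map by the trivial character. The result agrees with $\psi$ outside a set of measure $O(\eta^2)$, and hence defines a multiplier within $O(\eta)$ of $u$.
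\end{proof}

\begin{lem}\label{kernel}
Suppose that $M$ is an ultraproduct and $y:\bA\to\cD$ is an internal homomorphism. There is a projection $Q\in B^H$ such that $y(a)Q=Q$ for all $a$, and
\[
\tau(1-Q)\le2\sup_a\norm{y(a)-1}^2 .
\]
If $Q\ne1$, then $\sup_a\norm{y(a)-1}^2\ge1/2$ in the corner given by $1-Q$.
\end{lem}

\begin{proof}
Let $\nu=\E(\mean_ay(a)^-)$ and $Q=1_{[0,1/8)}(\nu)$. By \eqref{spread},
\[
y(b)^-\le y(a)^-+y(a+b)^-\le4\E(y(a)^-)+4\E(y(a+b)^-).
\]
Pairing with positive elements of $B$ and averaging over $a$ gives $y(b)^-\le8\nu$. So $y(b)^-Q=0$. The remaining statements follow from $\nu\ge(1-Q)/8$ and $\norm{y(a)-1}^2=4\tau(y(a)^-)$.
\end{proof}

\subsection*{Naming the elements of the ring}
Let $A_n\subseteq\mathbb F_2\langle T\rangle$ be the finite group of polynomials of degree at most $n$. Let $J_n\subseteq A_n$ be the span of the products $u\rho_jv$, where $u,v$ are words with $|u|+\deg\rho_j+|v|\le n$. Put
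\[
L_n=\{(a,a')\in A_n\times A_n:a+a'\in J_n\}.
\]
For $t\in T$, define $t\star u=e_{12}(t)(\sigma(u))\,\sigma(u)$. If $x$ comes from a homomorphism and $u\in\cD$, then $t\star u=t\cdot u$.

\begin{defn}
A \textbf{certificate of level $n$} for a tuple of contractions $x$ in $M$ is a map $z$ from $A_n$ to the unit ball of $M$. Its \textbf{error} $\Err(x,z)$ is the maximum of
\[
D(z(a)),\quad\norm{z(a)z(b)-z(a+b)},\quad\norm{t\star z(a')-z(ta')},\quad\norm{z(1)-x_{\be_1}},
\]
over $a,b\in A_n$, $a'\in A_{n-1}$ and $t\in T$. Here $A_{-1}=\{0\}$.
\end{defn}

The error is Lipschitz in $(x,z)$, with a constant independent of $n$. It does not increase when $z$ is restricted to a lower level, or when it is evaluated in a subalgebra containing $x$ and the values of $z$.

Fix a sequence $(M_i,x_i)$ as in the previous section. In a model, a sequence of certificates of levels $n_i$ gives an internal map on $\bA=\prod_\cU A_{n_i}$, which we call a certificate of level $(n_i)$. Its error is the limit of the errors. By \L o\'s's theorem, this is the supremum over $\bA$ of the same quantities computed in the model. The certificate is \textbf{exact} if its error is $0$. Certificates and their errors are carried along by the isomorphisms of Corollary \ref{corner}.

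We note two facts. First, if $P\in B^H$ is a nonzero projection, then the algebra $B$ of the corner $P\bM P$ is $PB$, and its multipliers are $P\cD$. Second, Lemma \ref{definable} and \L o\'s's theorem give $\epsilon_i\to0$ such that every contraction $u$ in the $i$th coordinate algebra is within $O(D(u))+\epsilon_i$ of a contraction $u'$ with $D(u')\le\epsilon_i$. So a certificate of error $\eta$ is uniformly within $O(\eta)$ of a certificate with values in $\cD$.

\begin{lem}\label{correct}
Let $z$ be a certificate of error at most $\eta$ in a model. There are a projection $P\in B^H$ with $\tau(1-P)=O(\eta^2)$, and a $\cD$-valued certificate $z'$ uniformly within $O(\eta)$ of $z$, such that $Pz'$ is exact in the corner given by $P$.
\end{lem}

\begin{proof}
We may assume that $z$ has values in $\cD$. Put
\[
\nu=\E\big(\mean_a\mean_b(z(a)z(b)z(a+b))^-\big),\qquad P_0=1_{[0,1/80]}(\nu).
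\]
Then $\tau(1-P_0)=O(\eta^2)$. For $w\in W$, the function $f_w(a)=\chi_{z(a)}(w)$ is a product of two fixed conjugates of $z(a)$, so it is internal. By \eqref{spread}, it satisfies the hypothesis of Lemma \ref{BLR} on $P_0$. Let $g_w$ be the resulting homomorphism, extended by $1$ on $1-P_0$.

The construction is equivariant, so $h(g_w(a))=g_{hw}(a)$ for $h\in H$. Since $f_wf_{w'}f_{w+w'}=1$, the first inequality of Lemma \ref{BLR} bounds the projection $(g_w(a)g_{w'}(a)g_{w+w'}(a))^-$ by $3/10$, so it is zero. Therefore $z'=g_{\be_1}$ is an internal homomorphism into $\cD$. By the second inequality of that lemma, $z'$ is uniformly within $O(\eta)$ of $z$.

Apply Lemma \ref{kernel} to the homomorphisms $a\mapsto(t\cdot z'(a))z'(ta)$ on $\prod_\cU A_{n_i-1}$, for $t\in T$, and to the homomorphism on $\mathbb F_2$ with $1\mapsto z'(1)\pi(\be_1)$. Each is uniformly within $O(\eta)$ of $1$. Let $P$ be the product of the resulting projections.
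\end{proof}

\begin{prop}\label{exist}
Every model has an exact certificate of every level $(n_i)$.
\end{prop}

\begin{proof}
Let $\epsilon_{n,i}$ be the supremum, over $p\in\cK_i$, of the infimum of the errors of level $n$ certificates for $px_ip$ in $pM_ip$. In every model, $z(0)=1$ and $z(1)=\pi(\be_1)$ define an exact certificate of level $0$. So $\epsilon_{0,i}\to0$. It suffices to show that, for each small $\eta>0$, we have $\sup_n\epsilon_{n,i}\le\eta$ for most $i$. If this fails, choose $n_i$ with $\epsilon_{n_i,i}\le\eta<\epsilon_{n_i+1,i}$ for most $i$, and let $\epsilon=\lim_i\epsilon_{n_i,i}$.

We claim that $\epsilon=0$. Every model has a certificate of level $(n_i)$ and error at most $\epsilon$, and some model $\bM$ has none of smaller error. Lemma \ref{correct} gives an exact certificate in a corner $P\bM P$ with $\tau(1-P)=O(\epsilon^2)$. If $P\ne1$, the complementary corner is a model by Corollary \ref{corner}. It therefore has a multiplier-valued certificate of error $O(\epsilon)$ with respect to its normalized trace. The direct sum of the two certificates has values in $\cD$, and its error in $\bM$ is
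\[
O(\epsilon)\,\tau(1-P)^{1/2}=O(\epsilon^2).
\]
Thus $\epsilon=O(\epsilon^2)$. As $\epsilon\le\eta$ and $\eta$ is small, the claim follows.

So every model has an exact certificate $z$ of level $(n_i)$. Each element of $A_{n+1}$ is uniquely of the form $c+\sum_tta_t$, with $c\in\mathbb F_2$ and $a_t\in A_n$. Define
\[
z^+\Big(c+\sum_tta_t\Big)=\pi(\be_1)^c\prod_tt\star z(a_t).
\]
This is an internal homomorphism into $\cD$, and it extends $z$ because $z$ is exact. Hence $z^+(ta)=t\star z^+(a)$ for $a\in\prod_\cU A_{n_i}$. So every model has an exact certificate of level $(n_i+1)$, contrary to the choice of $n_i$.
\end{proof}

Say that two certificates $z,z'$ in a model \textbf{agree at level} $(n_i)$ if $z(a)=z'(a')$ for all $(a,a')\in\prod_\cU L_{n_i}$.

\begin{prop}\label{unique}
Any two exact certificates of level $(n_i)$ in a model agree at that level.
\end{prop}

\begin{proof}
Exact certificates agree at level $0$. We next check that, if they agree at level $(m_i-1)$, then they agree at level $(m_i)$. Omitting the index $i$, we have
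\[
A_m=\mathbb F_2+\sum_ttA_{m-1},\qquad J_m=\sum_ttJ_{m-1}+\sum_j\rho_jA_{m-\deg\rho_j},
\]
where $A_l=\{0\}$ for $l<0$. The first identity gives $z=z'$ on $A_m$. Since $\cD$ is an $R$-module, $z(\rho_ja)=\rho_j\cdot z(a)=1$. So the second identity gives $z=1$ on $J_m$. Together these give agreement at level $(m_i)$.

Fix a small $\gamma>0$. Call $m$ \emph{bad at $i$} if, for some $p\in\cK_i$, there are level $m$ certificates $z,z'$ in $pM_ip$, of error at most $\gamma$, with $\norm{z(a)-z'(a')}>1/2$ for some $(a,a')\in L_m$. Suppose that two exact certificates in a model do not agree at level $(m_i)$. Apply Lemma \ref{kernel} to $(a,a')\mapsto z(a)z'(a')$ on $\prod_\cU L_{m_i}$. The corner given by $1-Q$ is nonzero, it is a model, and the two certificates remain exact in it. Since $1/\sqrt2>1/2$, it follows that $m_i$ is bad at $i$ for most $i$.

Thus, if the proposition fails, for most $i$ there is a least $m_i$ that is bad at $i$. The witnesses give a model with two certificates of error at most $\gamma$. Apply Lemma \ref{correct} to both, and pass to the product of the two projections. As $\gamma$ is small, we obtain a model with two exact certificates that do not agree at level $(m_i)$. By the first paragraph, $m_i\ge1$ for most $i$, and they do not agree at level $(m_i-1)$. By the second, $m_i-1$ is bad at $i$ for most $i$. This is a contradiction.
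\end{proof}

The point of the following theorem is that neither $\delta$ nor $C$ depends on $n$.

\begin{thm}\label{cert}
There is $C$ such that, for each sufficiently small $\gamma>0$, there is $\delta>0$ with the following property. For every $\delta$-representation $x$ of $G$ in any tracial von Neumann algebra, and every $n$:
\begin{enumerate}
\item there is a certificate of level $n$ with error less than $\gamma$;
\item if $z,z'$ are certificates of level $n$ with error at most $\gamma$, then $\norm{z(a)-z'(a')}\le C\gamma$ for all $(a,a')\in L_n$.
\end{enumerate}
\end{thm}

\begin{proof}
Otherwise, take counterexamples $(M_i,x_i,n_i)$ with $\delta=1/i$. By polar decomposition, we may replace the $x_i$ by tuples of unitaries at distance tending to $0$. This does not affect limits of errors. The algebra $\prod_\cU M_i$ is a model, so (1) holds for most $i$ by Proposition \ref{exist}. Given two certificates of error at most $\gamma$ in this model, Lemma \ref{correct} moves them by $O(\gamma)$ to certificates that are exact on a common corner of trace $1-O(\gamma^2)$. They agree on this corner by Proposition \ref{unique}. So (2) holds for most $i$, provided that $C$ was chosen larger than the implied constants.
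\end{proof}

\section{A computability result}

The following consequence of the completeness theorem for continuous logic \cite{BP}, and of the effective axiomatization of tracial von Neumann algebras \cite{FHS}, supplies our one-sided approximation; see also \cite{GH}. We write $a\dm b=\max(a-b,0)$.

\begin{fact}\label{complete}
Consider sentences built from $\norm{p}$ and $\re\tau(p)$, for $*$-polynomials $p$ over $\mathbb Q(i)$, using rational affine combinations, $\max$, $\min$, and quantifiers over the unit ball. Given such a sentence $\phi$, one can effectively enumerate the rational numbers greater than $\sup_M\phi^M$, where $M$ ranges over all tracial von Neumann algebras.
\end{fact}

Fix a rational $\gamma>0$, small enough for Theorem \ref{cert}, with $(2C+2)\gamma<1/20$. Let $\epsilon>0$ be a sufficiently small multiple of $\gamma$; the proof of Lemma \ref{transfer} says how small. Take $\delta\le\epsilon$ satisfying Theorem \ref{cert} for both $\gamma$ and $\epsilon$. Let $O$ be the set of laws of $\delta$-representations $x$ with $|\tau(x_{\be_1})|<1/20$. It is open, and it is nonempty because it contains the law of the regular representation of $G$.

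For $\ell\in\mathbb N$, an \textbf{$\ell$-certificate} is a certificate $z$ of level $\max(1,\deg r_\ell)$. Its \textbf{value} is $\re\tau(z(r_\ell))$.

\begin{lem}\label{sound}
Suppose that $x$ has law in $O$ and that $z$ is an $\ell$-certificate of error at most $\gamma$. If $\ell\in X_0$, its value exceeds $0.9$. If $\ell\in X_1$, its value is less than $0.1$.
\end{lem}

\begin{proof}
Suppose that $\ell\in X_j$. Then $(r_\ell,j)\in L_n$ for all large $n$. Take a certificate $z'$ of such a level, with error less than $\gamma$. Apply Theorem \ref{cert}(2) first to $z$ and the restriction of $z'$, and then to $z'$ and itself. This gives $\norm{z(r_\ell)-z'(j)}\le2C\gamma$. Finally, $\norm{z'(0)-1}\le2\gamma$ and $\norm{z'(1)-x_{\be_1}}\le\gamma$.
\end{proof}

\begin{lem}\label{transfer}
Let $x^0$ in $M_0$ and $x^1$ in $M_1$ have laws in $O$, with $d(x^0,x^1)\le\epsilon$. For every $\ell$, there are $\ell$-certificates for $x^0$ in $M_0$ and for $x^1$ in $M_1$ that have error at most $\gamma/2$ and the same value.
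\end{lem}

\begin{proof}
Embed $M_0$ and $M_1$ into an algebra $N$ in which $\norm{x^0-x^1}\le2\epsilon$. In the amalgamated free product $N*_{M_j}(M_j\mathbin{\bar\otimes}L(\mathbb Z))$, the generator $v$ of $L(\mathbb Z)$ commutes with $M_j$, and $\norm{uv-vu}=\sqrt2\,\norm{u-E_{M_j}(u)}$ for all $u\in N$. Repeat this construction infinitely often, alternating between $j=0$ and $j=1$, and take the closure of the union. We may thus assume that
\[
\norm{u-E_{M_j}(u)}\le\sup\{\norm{uv-vu}:v\in M_j'\cap N\text{ unitary}\}
\]
for all $u\in N$ and $j=0,1$.

By Theorem \ref{cert}, there is an $\ell$-certificate $z$ for $x^0$ in $N$ with error less than $\epsilon$. A unitary $v\in M_j'\cap N$ satisfies $\norm{x^0_sv(x_s^0)^*-v}\le5\epsilon$ for all $s$. So the last clause in the definition of $D$ gives
\[
\norm{z(a)-E_{M_j}(z(a))}\le(1+5K_0)\epsilon\qquad\text{for all }a.
\]
Hence $E_{M_j}\circ z$ is an $\ell$-certificate for $x^j$ with error $O(\epsilon)$ in $N$, and therefore in $M_j$. The implied constant does not depend on $\ell$, and we choose $\epsilon$ so that this error is at most $\gamma/2$. Conditional expectations preserve the trace, so both certificates have the value of $z$.
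\end{proof}

\begin{thm}\label{compute}
Let $x$ be a tuple of generators indexed by $S$. Suppose that a condition $U$ is $\epsilon$-weakly stable at $x$, and that $x^\mu$ has law in $O$ for all $\mu\in U$. Then some computable set contains $X_0$ and is disjoint from $X_1$.
\end{thm}

\begin{proof}
Write $U=\{\mu:\psi(c^\mu)>0\}$, where $\psi$ is a quantifier-free formula as in Fact \ref{complete} and $c$ is a finite tuple of generators containing $x$. Fix $\mu_0\in U$ and a positive rational $\theta<\min(\psi(c^{\mu_0}),\gamma/2,1/10)$. With $z$ ranging over $\ell$-certificates, consider the sentences
\begin{align*}
\phi_\ell^0&=\sup_c\min\Big(\psi(c),\ \inf_z\max\big(\Err(x,z)\dm\tfrac\gamma2,\ 0.4\dm\re\tau(z(r_\ell))\big)\Big),\\
\phi_\ell^1&=\sup_c\min\Big(\psi(c),\ \inf_z\max\big(\Err(x,z)\dm\tfrac\gamma2,\ \re\tau(z(r_\ell))\dm0.6\big)\Big).
\end{align*}
They can be written down effectively from $\ell$. Here is the algorithm. On input $\ell$, run the enumerations of Fact \ref{complete} for both sentences. Output the first $j$ for which $\sup_M(\phi_\ell^j)^M<\theta$ is confirmed.

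We first show that the algorithm halts. Choose an $\ell$-certificate for $x^{\mu_0}$ in $M_{\mu_0}$ of error less than $\gamma$, and let $v$ be its value. Let $M$ be separable, and let $c$ be a tuple in $M$ with $\psi(c)>0$. Extending $c$ to a generating sequence, we have $M=M_\mu$ for some $\mu\in U$. By weak stability and Lemma \ref{transfer}, there are $\ell$-certificates in $M_{\mu_0}$ and in $M$ with error at most $\gamma/2$ and with a common value. By Theorem \ref{cert}(2), applied in $M_{\mu_0}$, this value is within $C\gamma<0.1$ of $v$. So if $v\ge1/2$, then $\phi^0_\ell\le0$ in every separable $M$, and otherwise $\phi_\ell^1\le0$ in every separable $M$. By the L\"owenheim--Skolem theorem, the same holds in all $M$. Hence the algorithm halts.

Now suppose that the output is $0$. Evaluating $\phi_\ell^0$ at $c^{\mu_0}$ gives an $\ell$-certificate of error less than $\gamma$ and value greater than $0.3$. By Lemma \ref{sound}, $\ell\notin X_1$. In the same way, output $1$ gives a certificate of value less than $0.7$, so that $\ell\notin X_0$. The inputs with output $0$ form the required set.
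\end{proof}

Since $X_0$ and $X_1$ are computably inseparable, Theorems \ref{stable} and \ref{compute} together give our main result.

\begin{thm}\label{main}
The set of $\mu\in\mathfrak L$ for which $M_\mu$ is bi-embeddable with a twisted group von Neumann algebra is meager. In particular, it is enforceable not to be a group von Neumann algebra, and it is not enforceable to be one.
\end{thm}

\begin{cor}
The following property is enforceable: $M$ is an existentially closed II$_1$ factor, and there is no finite index inclusion, in either direction, between $M$ and an amplification of a twisted group factor.
\end{cor}

\begin{proof}
By \cite{Genf}, being an existentially closed McDuff II$_1$ factor is enforceable, and conjunctions of enforceable properties are enforceable. Suppose that $M$ is McDuff and that such an inclusion exists for a twisted group factor $N$. By the basic construction, each of $M$ and $N$ embeds into an amplification of the other. McDuff factors are isomorphic to all their amplifications, so $M$ is bi-embeddable with $N\mathbin{\bar\otimes}\cR$. This is again a twisted group von Neumann algebra, and Theorem \ref{main} applies.
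\end{proof}

We end by noting two limits of the argument. Theorem \ref{main} concerns generic algebras, and it does not say whether some other existentially closed II$_1$ factor is a group factor. Also, the proof of Theorem \ref{stable} uses embeddings in both directions. It therefore does not decide whether every separable II$_1$ factor embeds into a group von Neumann algebra, or into an ultrapower of one.

\begin{thebibliography}{99}

\bibitem{ALT} V. Alekseev, J. Liu and A. Thom, \emph{Spectral gap, internality of relative commutants, and non-hyperlinear groups}, arXiv:2609.37761.

\bibitem{AM} J. Arulseelan and A. Manzoor, \emph{The universal theory of locally universal tracial von Neumann algebras is not computable}, arXiv:2508.21709.

\bibitem{BP} I. Ben Yaacov and A. P. Pedersen, \emph{A proof of completeness for continuous first-order logic}, J. Symbolic Logic \textbf{75} (2010).

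\bibitem{BV} P. Biane and D. Voiculescu, \emph{A free probability analogue of the Wasserstein metric on the trace-state space}, Geom. Funct. Anal. \textbf{11} (2001).

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. \textbf{47} (1993).

\bibitem{C75} A. Connes, \emph{Sur la classification des facteurs de type II}, C. R. Acad. Sci. Paris \textbf{281} (1975).

\bibitem{C76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. \textbf{104} (1976).

\bibitem{Ek} I. Ekeland, \emph{On the variational principle}, J. Math. Anal. Appl. \textbf{47} (1974).

\bibitem{EJ} M. Ershov and A. Jaikin-Zapirain, \emph{Property (T) for noncommutative universal lattices}, Invent. Math. \textbf{179} (2010).

\bibitem{FHS} I. Farah, B. Hart and D. Sherman, \emph{Model theory of operator algebras II: model theory}, Israel J. Math. \textbf{201} (2014).

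\bibitem{FIT} A. Fern\'andez Quero, A. Ioana and H. Tan, \emph{A class of II$_1$ factors without non-trivial crossed product decompositions}, arXiv:2606.31929.

\bibitem{FGH} A. Fox, I. Goldbring and B. Hart, \emph{Locally universal $\mathrm C^*$-algebras with computable presentations}, arXiv preprint, 2023.

\bibitem{Genf} I. Goldbring, \emph{Enforceable operator algebras}, J. Inst. Math. Jussieu \textbf{20} (2021); arXiv:1706.09048.

\bibitem{Gsur} I. Goldbring, \emph{Model theory and ultrapower embedding problems in operator algebras}, arXiv:2210.01223.

\bibitem{Gsg} I. Goldbring, \emph{Spectral gap and definability}, in Beyond First Order Model Theory, Volume II, CRC Press, 2023.

\bibitem{GH} I. Goldbring and B. Hart, \emph{The universal theory of the hyperfinite II$_1$ factor is not computable}, arXiv:2006.05629.

\bibitem{GKL} I. Goldbring, S. Kunnawalkam Elayavalli and Y. Lodha, \emph{Generic algebraic properties in spaces of enumerated groups}, Trans. Amer. Math. Soc. \textbf{376} (2023).

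\bibitem{Hi} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A \textbf{262} (1961).

\bibitem{Io} A. Ioana, \emph{W$^*$-superrigidity for Bernoulli actions of property (T) groups}, J. Amer. Math. Soc. \textbf{24} (2011).

\bibitem{MIP} Z. Ji, A. Natarajan, T. Vidick, J. Wright and H. Yuen, \emph{MIP$^*$=RE}, arXiv:2001.04383.

\bibitem{Ka} M. Kassabov, \emph{Universal lattices and unbounded rank expanders}, Invent. Math. \textbf{170} (2007).

\bibitem{Kun} G. Kun, \emph{On sofic approximations of property (T) groups}, arXiv:1606.04471.

\bibitem{KT} G. Kun and A. Thom, \emph{Inapproximability of actions and Kazhdan's property (T)}, arXiv:1901.03963.

\bibitem{Mi} C. F. Miller III, \emph{The word problem in quotients of a group}, in Aspects of Effective Algebra, 1981.

\end{thebibliography}

\end{document}
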